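# A short, self-contained proof of the risk bound for ρ-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Baraud, Birgé and Sart on ρ-estimation from first principles, for the same estimator and the same dimension function, with smaller constants. The original proof rests on Talagrand's concentration inequality. We replace it by a comparison inequality whose proof consists of taking the expectation of one product of two nonnegative factors and applying Jensen's inequality. The model selection theorem follows by a union bound.

## 1. The theorem

We keep the setting of Baraud, Birgé and Sart [3]. Let $\mathcal L$ be the set of $n$-tuples $t=(t_1,\dots,t_n)$, where $t_i$ is a probability density with respect to a measure $\mu_i$. We observe independent variables $X_1,\dots,X_n$ with unknown densities $s=(s_1,\dots,s_n)\in\mathcal L$. Put
$$h^2(t,t')=\frac12\sum_{i=1}^n\int\Big(\sqrt{t_i}-\sqrt{t_i'}\Big)^2d\mu_i,\qquad h(s,S)=\inf_{t\in S}h(s,t).$$

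**The estimator.** For $t,t'\in\mathcal L$ define
$$g_i^{t,t'}=\frac{\sqrt{t_i'}-\sqrt{t_i}}{\sqrt{2(t_i+t_i')}}\qquad(\text{equal to }0\text{ where }t_i=t_i'=0),$$
$$T(t,t')=\sum_{i=1}^n\left[\frac12\int\Big(\sqrt{t_i'}-\sqrt{t_i}\Big)\sqrt{\frac{t_i+t_i'}2}\,d\mu_i+g_i^{t,t'}(X_i)\right].$$
In the notation of [3], $g_i^{t,t'}=2^{-1/2}\psi(\sqrt{t_i'/t_i})$. Note that $|g_i^{t,t'}|\le1/\sqrt2$ and $T(t,t')=-T(t',t)$.

The constants of [3] are
$$c_0=\frac{2-\sqrt2}{16},\quad c_1=14+8\sqrt2,\quad c_2=1+\frac1{\sqrt2},\quad \kappa=357,\quad c_3=8\kappa c_2=2856\,c_2.$$
They satisfy $16c_0c_2=1$ and $c_1=8c_2^2+2$.

Let $S\subset\mathcal L$ be nonempty and countable, and set
$$\Upsilon(t)=\sup_{t'\in S}T(t,t'),\qquad \mathcal E=\Big\{t\in S:\ \Upsilon(t)\le\inf_S\Upsilon+\kappa/10\Big\}.$$
A *ρ-estimator* $\hat s$ is any measurably chosen element of the $h$-closure of $\mathcal E$ in $\mathcal L$.

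**The dimension.** Given $\bar s\in\mathcal L$, write
$$H_t=h^2(s,\bar s)+h^2(s,t),\qquad U_t=T(\bar s,t)-\mathbb E\,T(\bar s,t).$$
With the convention $\sup\varnothing=0$, define
$$w(y)=\sqrt2\;\mathbb E\sup_{t\in S,\ H_t\le y^2}|U_t|,\qquad D^S(s,\bar s)=1\vee\sup\{y^2:\ y\ge0,\ w(y)>c_0y^2\}.$$
The dimension is finite because $w\le2n$. By definition,
$$\mathbb E\sup_{t\in S,\ H_t\le u}|U_t|\le\frac{c_0u}{\sqrt2}\qquad\text{for all }u>D^S(s,\bar s).\tag{1}$$

**Theorem 1.** *For every $s\in\mathcal L$, every ρ-estimator $\hat s$ and every $\xi>0$, with probability at least $1-e^{-\xi}$,*
$$h^2(s,\hat s)\le\inf_{\bar s\in S}\Big\{c_1h^2(s,\bar s)-h^2(s,S)+D^S(s,\bar s)\Big\}+1200\,c_2(1+\xi).\tag{2}$$
*Consequently, $\mathbb E\,h^2(s,\hat s)$ is at most the infimum in (2) plus $2400\,c_2$, and for every $\ell\ge1$,*
$$\mathbb E\,h^\ell(s,\hat s)\le C(\ell)\inf_{\bar s\in S}\Big\{h^\ell(s,\bar s)+D^S(s,\bar s)^{\ell/2}\Big\}.$$

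This contains all three assertions of the main theorem of [3, §4.3]. That theorem has $c_2D^S$ in place of $D^S$, $2856\,c_2(1.45+\xi)$ in place of $1200\,c_2(1+\xi)$, and $7140\,c_2$ in place of $2400\,c_2$.

## 2. Previous work and what is new

The proof in [3] imports a mean bound and a variance bound from Baraud [1]. It also imports Talagrand's inequality [14], in Massart's form [10]. It applies this inequality to a ball and to a sequence of shells, tunes the parameters, and sums the probabilities. Baraud and Birgé [2] extend the theory to other test statistics by the same scheme.

Lerasle [9] presents ρ-estimators through a homogeneity lemma. This is an alternative to peeling, but it still needs a deviation bound for a localized process. Khribch and Alquier [6] give a PAC-Bayesian analysis of a different procedure, a softened ρ-posterior. Their bound involves a prior and does not give Theorem 1.

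The deep ingredient of the theorem is thus the concentration of a supremum. The standard proofs of such results use isoperimetric-type inequalities in product spaces [12, 14], the entropy method [4, 7, 8, 10], or infimum-convolution inequalities [13]. Kanade, Rebeschini and Vaškevičius [5] work with suprema that contain a negative quadratic term, and control them by an exponential Efron–Stein inequality.

**What is new** is the direct proof of Lemma 2 below, and the resulting proof of Theorem 1, which uses no concentration theorem and no result from [1] or [3]. Sections 3–5 contain the entire argument. Beyond basic integration theory, they use only the inequalities of Jensen and Markov. The shells are replaced by one integral, and a single numerical parameter has to be tuned.

Several ideas are borrowed:

- Proving a one-variable inequality in a form that passes to product spaces is the strategy of Maurey [11] and Samson [13].
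- Inequality (4) is a one-variable relative of the variance bound in [7, Corollary 1.1].
- Lemma 3 is due to Baraud [1]. We include a short proof.
- The integral in Section 5 is a continuous form of peeling, and the deterministic step after it is that of [3].

## 3. A comparison inequality

**Lemma 2.** *Let $b,c>0$ be such that $e^x\le1+x+cx^2$ for all $x\le b$, and put $K=1+2bc$. Let $I$ be nonempty and countable. Let $Y_i=(Y_{i,t})_{t\in I}$, $1\le i\le n$, be independent random vectors with*
$$\mathbb EY_{i,t}=0,\qquad Y_{i,t}\le b,\qquad v_{i,t}=\mathbb EY_{i,t}^2<\infty.$$
*Then*
$$\mathbb E\exp\Big(\sup_t\sum_i(Y_{i,t}-c\,v_{i,t})\Big)\le\exp\Big(K\,\mathbb E\sup_t\sum_iY_{i,t}\Big).$$

Theorem 1 needs only the case $b=\frac12$, $c=1$, $K=2$.

*Proof.* By monotone convergence we may assume that $I$ is finite.

*One summand.* Drop the index $i$. We claim that for all real numbers $(a_t)_{t\in I}$,
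$$\mathbb E\exp\max_t\,(a_t+Y_t-c\,v_t)\le\exp\mathbb E\max_t\,(a_t+KY_t).\tag{3}$$
Write $a_t=-Kd_t$ and $W=\max_t(Y_t-d_t)$. Adding a constant to all the $a_t$ multiplies both sides of (3) by the same factor. We may therefore assume that $\mathbb EW=0$, so that the right side equals $1$.

For each $t$ we have $W-Y_t+d_t\ge0$. Taking expectations gives $d_t\ge0$, and hence $W\le b$. Both factors in the following product are thus nonnegative:
$$0\le\mathbb E\big[(W-Y_t+d_t)(2b-W-Y_t)\big]=2bd_t+v_t-\mathbb EW^2.\tag{4}$$
Since $K=1+2bc$, it follows that for every $t$,
$$a_t+Y_t-c\,v_t=(Y_t-d_t)-c\,(2bd_t+v_t)\le W-c\,\mathbb EW^2.$$
This proves (3), because $\mathbb Ee^W\le1+c\,\mathbb EW^2\le e^{c\,\mathbb EW^2}$.

*Changing one summand at a time.* Let $\mathbb E_k$ denote integration over $Y_k$ alone, and $\mathbb E_{>k}$ integration over $Y_{k+1},\dots,Y_n$. For $0\le k\le n$ put
$$F_k=\max_t\Big[\sum_{i\le k}(Y_{i,t}-c\,v_{i,t})+K\sum_{i>k}Y_{i,t}\Big],\qquad G_k=\mathbb E_{>k}F_k.$$
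Applied to $Y_k$ with the other vectors fixed, (3) says that $\mathbb E_k\exp(F_k-\mathbb E_kF_{k-1})\le1$. Since $G_k-G_{k-1}=\mathbb E_{>k}(F_k-\mathbb E_kF_{k-1})$, Jensen's inequality and Fubini's theorem give
$$\mathbb E_k\,e^{G_k-G_{k-1}}\le\mathbb E_{>k}\,\mathbb E_k\exp(F_k-\mathbb E_kF_{k-1})\le1.$$
As $G_{k-1}$ does not depend on $Y_k$, we get $\mathbb Ee^{G_k}\le\mathbb Ee^{G_{k-1}}$. Hence $\mathbb Ee^{F_n}=\mathbb Ee^{G_n}\le e^{G_0}=e^{\mathbb EF_0}$, which is the assertion. ∎

## 4. The mean and variance of the test statistic

**Lemma 3.** *For all $\bar s,t\in\mathcal L$,*
$$\mathbb E\,T(\bar s,t)\le c_2h^2(s,\bar s)-8c_0h^2(s,t),\qquad\sum_i\mathbb E\big[g_i^{\bar s,t}(X_i)^2\big]\le3H_t.$$

*Proof.* Both inequalities add over coordinates, so take $n=1$ and write $g=g_1^{\bar s,t}$. The functions
$$\sigma=\sqrt s,\qquad p=\sqrt{\bar s},\qquad q=\sqrt t,\qquad m=\sqrt{(p^2+q^2)/2}$$
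are unit vectors of $L^2(\mu_1)$. We have $2gm=q-p$ and $g^2\le\frac12$. Since $m\ge(p+q)/2$,
$$\|\sigma-m\|^2=2-2\int\sigma m\le2-\int\sigma(p+q)=H_t.$$
Therefore
$$\mathbb E\,T(\bar s,t)=\int g\,(m^2+\sigma^2)=\int(q-p)\sigma+\int g\,(\sigma-m)^2\le h^2(s,\bar s)-h^2(s,t)+\frac{H_t}{\sqrt2}.$$
This is the first inequality. For the second, write $g\sigma=g(\sigma-m)+\frac12(q-p)$. Then
$$\|g\sigma\|^2\le\|\sigma-m\|^2+\tfrac12\|q-p\|^2\le H_t+\|q-\sigma\|^2+\|p-\sigma\|^2=3H_t.\qquad∎$$

## 5. Proof of Theorem 1

**Step 1: a uniform bound on the tests.** Fix $\bar s\in\mathcal L$ and put
$$D=D^S(s,\bar s),\qquad\lambda=\frac1{150},\qquad\theta=2c_0\lambda,\qquad M(u)=\sup_{t\in S,\ H_t\le u}e^{\lambda U_t}.$$
The quantity $\lambda U_t$ is the sum of the independent centred variables
$$Y_{i,t}=\lambda\big(g_i^{\bar s,t}(X_i)-\mathbb E\,g_i^{\bar s,t}(X_i)\big)\le\tfrac12.$$
For $u>D$, apply Lemma 2 on $I=\{t\in S:H_t\le u\}$, with $b=\frac12$, $c=1$ and $K=2$. Lemma 3 gives $\sum_iv_{i,t}\le3\lambda^2u$ on $I$. Together with (1), this yields
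$$\mathbb EM(u)\le\exp\big(3\lambda^2u+\sqrt2\,c_0\lambda u\big)\le e^{\theta u}.$$
The last inequality holds because $3\lambda=0.02<0.0214\ldots=(2-\sqrt2)c_0$. If $I$ is empty, then $M(u)=0$ and the bound is trivial.

For each $t\in S$ we have $e^{\lambda U_t}\le M(u)$ whenever $u\ge H_t+D$. Hence
$$\sup_{t\in S}e^{\lambda U_t-2\theta(H_t+D)}\le\int_D^\infty2\theta e^{-2\theta u}M(u)\,du.$$
The right side has expectation at most $\int_D^\infty2\theta e^{-\theta u}du=2e^{-\theta D}$. By Markov's inequality, with probability at least $1-e^{-\xi}$,
$$U_t\le4c_0H_t+2c_0D+150(\xi+\log2)\qquad\text{for all }t\in S.\tag{5}$$
Adding the mean bound of Lemma 3, we obtain on this event
$$T(\bar s,t)\le A-4c_0h^2(s,t)\qquad\text{for all }t\in S,\tag{6}$$
where $A=(c_2+4c_0)h^2(s,\bar s)+2c_0D+150(\xi+\log2)$.

**Step 2: from the tests to the estimator.** Suppose that $\bar s\in S$ and that (6) holds. For $t\in\mathcal E$, antisymmetry and the definition of $\mathcal E$ give
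$$4c_0h^2(s,t)-A\le T(t,\bar s)\le\Upsilon(t)\le\Upsilon(\bar s)+\frac\kappa{10}\le A-4c_0h^2(s,S)+\frac\kappa{10}.$$
Multiply by $4c_2=1/(4c_0)$. Since $h(s,\cdot)$ is continuous, the resulting bound extends to the closure of $\mathcal E$, so
$$h^2(s,\hat s)\le8c_2A-h^2(s,S)+0.4\,\kappa c_2.\tag{7}$$
The right side equals
$$c_1h^2(s,\bar s)-h^2(s,S)+D+1200\,c_2(\xi+\log2+0.119),$$
and $\log2+0.119<1$.

For each $\bar s\in S$, this bound is a deterministic number that holds with probability at least $1-e^{-\xi}$. Choose a sequence of points $\bar s$ along which the bounds decrease to their infimum. Continuity of probability then gives (2).

Finally, (2) says that $h^2(s,\hat s)$ is stochastically dominated by the right side of (2) with $\xi$ replaced by a standard exponential variable. Taking moments, and using $D^S\ge1$ to absorb constants into $C(\ell)$, gives the remaining two assertions. ∎

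## 6. Two further consequences

Neither result in this section is needed for Theorem 1.

### Model selection

Let $S=\bigcup_jS_j$ be a countable union of countable subsets of $\mathcal L$, with weights $\Delta_j\ge0$ such that $\sum_je^{-\Delta_j}\le1$. Given $\mathrm{pen}:S\to\mathbb R$, the penalized ρ-estimator of [3, §7.1] is defined as in Section 1, with $T$ replaced by
$$\widetilde T(t,t')=T(t,t')+\mathrm{pen}(t)-\mathrm{pen}(t').$$

**Theorem 4.** *Let $s\in\mathcal L$, $\bar s\in S$ and $G\in\mathbb R$ satisfy*
$$\mathrm{pen}(t)+G\ge\inf_{j:\ t\in S_j}\big\{2c_0D^{S_j}(s,\bar s)+150\,\Delta_j\big\}\qquad\text{for all }t\in S.$$
*Then for every penalized ρ-estimator $\hat s$ and every $\xi>0$, with probability at least $1-e^{-\xi}$,*
$$h^2(s,\hat s)\le c_1h^2(s,\bar s)-h^2(s,S)+8c_2\big(\mathrm{pen}(\bar s)+G\big)+1200\,c_2(1+\xi).$$

*Proof.* Step 1 did not require $\bar s$ to lie in the model. Apply (5) to each $S_j$ with $\xi+\Delta_j$ in place of $\xi$. By a union bound, with probability at least $1-e^{-\xi}$,
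$$U_t\le4c_0H_t+\mathrm{pen}(t)+G+150(\xi+\log2)\qquad\text{for all }t\in S.$$
By Lemma 3, $\widetilde T$ then satisfies (6) with
$$A=(c_2+4c_0)h^2(s,\bar s)+\mathrm{pen}(\bar s)+G+150(\xi+\log2).$$
Since $\widetilde T$ is antisymmetric, Step 2 gives (7) with this $A$, and the result follows. ∎

Because $2c_0<1/8$ and $150<\kappa$, Theorem 4 contains the general theorem of [3, §9.1], from which the model selection results of that paper are derived.

### Bennett's bound for suprema

Lemma 2 also gives the upper-tail half of Talagrand's inequality, with Bousquet's constants.

**Corollary 5.** *Let $(Y_{i,t})_{t\in I}$, $1\le i\le n$, be independent centred random vectors, with $I$ countable and $Y_{i,t}\le1$. Put $Z=\sup_t\sum_iY_{i,t}$ and $V=\sup_t\sum_i\mathbb EY_{i,t}^2$, and suppose that $\mathbb EZ$ and $V$ are finite. Then for all $\lambda>0$,*
$$\log\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le(V+2\,\mathbb EZ)(e^\lambda-1-\lambda).$$

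*Proof.* The function $(e^x-1-x)/x^2=\int_0^1(1-r)e^{rx}dr$ is increasing. So Lemma 2 applies to $\lambda Y_{i,t}$ with $b=\lambda$ and $c=(e^\lambda-1-\lambda)/\lambda^2$. It gives
$$\log\mathbb Ee^{\lambda Z}\le c\lambda^2V+(1+2\lambda c)\lambda\,\mathbb EZ,$$
which is the claim. ∎

Bousquet [4] proved this bound for identically distributed vectors. Without that assumption, and for $|Y_{i,t}|\le1$, Klein and Rio [7, Theorem 1.1(a)] obtained it with the larger function $\frac\lambda2\big(\exp((e^{2\lambda}-1)/2)-1\big)$ in place of $e^\lambda-1-\lambda$.
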